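\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[pro]{Remark}
\newtheorem{ex}[pro]{Example}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\LA}{\bar{\Lambda}}
\newcommand{\Puno}{\mathbb{P}_{1}}
\newcommand{\Pinf}{\mathbb{P}_{\infty}}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gld}{gld}
\DeclareMathOperator{\phd}{\phi dim}
\DeclareMathOperator{\psd}{\psi dim}

\begin{document}

\title{Strong idempotent ideals and the ranks of syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a strong idempotent ideal of finite projective dimension in an artin algebra $\Lambda$. Gatica, Lanzilotta and Platzeck proved that the Igusa-Todorov function $\phi$ of a $\Lambda/\A$-module is at most its value over $\Lambda$. We give a short proof from the definition of $\phi$, by showing that the two sequences of ranks which define these numbers interlace.
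\end{abstract}

\maketitle

\section{Introduction}

All algebras in this paper are artin algebras, and modules are finitely generated left modules unless otherwise stated. We fix an algebra $\Lambda$ and an idempotent ideal $\A$ of $\Lambda$, and write $\LA=\Lambda/\A$.

Igusa and Todorov \cite{IT} defined two functions $\phi$ and $\psi$ which are finite on every module and agree with the projective dimension when the latter is finite. The ideal $\A$ is the trace of a projective module $P$, and Auslander, Platzeck and Todorov \cite{APT} compared the homological algebra of $\LA$, $\Lambda$ and $\Gamma=\End_\Lambda(P)^{op}$. Gatica, Lanzilotta and Platzeck \cite{GLP} extended this comparison to $\phi$ and $\psi$. Their main theorem \cite[Theorem 4.3]{GLP} states that, if $\A$ is a strong idempotent ideal and $p=\pd({}_\Lambda\LA)$ is finite, then $\phi^{\LA}(X)\leq\phi^\Lambda(X)$ for every $\LA$-module $X$, and hence $\phd\LA\leq\phd\Lambda$. Our purpose is to give a simpler proof of this theorem.

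By definition, $\phi^\Lambda(X)$ and $\phi^{\LA}(X)$ are the indices at which two non-increasing sequences of ranks $(a_n)$ and $(b_n)$ become constant. We show that
$$a_n\ \geq\ b_n\ \geq\ a_{n+p}\qquad\text{for all } n\geq 0.$$
The first inequality comes from tensoring with $\LA$, and the second from taking the $p$-th syzygy over $\Lambda$. It follows at once that $\phi^{\LA}(X)\leq\phi^\Lambda(X)\leq\phi^{\LA}(X)+p$ (Theorem \ref{main}). The whole proof consists of Lemmas \ref{F} and \ref{G} and the paragraph after the statement of the theorem.

We then show that comparing ranks also gives the second theorem of \cite{GLP}, on the algebra $\Gamma$ (Theorem \ref{gamma}), and the upper bounds for $\phd\Lambda$ found there (Proposition \ref{bounds}). One of these bounds is lowered by one, and another has to be raised by one.

The proof of the main theorem in \cite{GLP} translates $\phi$ into a statement on isomorphisms of $\Ext$ functors, by the theorem of Fernandes, Lanzilotta and Mendoza on $d$-divisions \cite[Theorem 3.6]{FLM}. It then compares these functors over $\LA$ and $\Lambda$, using results of \cite{APT} on the modules $T$ with $\Ext^i_\Lambda(\LA,T)=0$ for $i\geq1$. Qin \cite[Theorem II(b)]{Q} extended the inequality between $\phi$ dimensions to recollements of derived categories, also by means of $d$-divisions. Our proof needs none of this: its tools are Schanuel's lemma, the horseshoe lemma and the duality between $\Ext$ and $\Tor$.

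The ingredients have precedents. Lemma \ref{F} is essentially contained in \cite[Theorem 1.6]{APT}, and Lemma \ref{G} plays the role of \cite[Lemma 4.1]{GLP}; both are proved here in a few lines. The bound $\phi^\Lambda(X)\leq\phi^{\LA}(X)+p$ is implicit, in dual form, in the proof of \cite[Proposition 4.9]{GLP}. Barrios, Mata and Rama \cite[Corollaries 3.5 and 3.8]{BMR} compare $\phi$ dimensions along an exact functor which preserves projectives and is injective on the groups $K_0$, and our treatment of $\Gamma$ is of this kind. Their criterion does not apply directly to $\LA$, because the inclusion of $\modu\LA$ in $\modu\Lambda$ need not preserve projectives and its left adjoint need not be exact. The interlacing takes the place of injectivity.

\section{Preliminaries}

Let $R$ be an algebra. We write $D$ for the usual duality, and $\Omega_R^nM$, or $\Omega^nM$, for the $n$-th syzygy in the minimal projective resolution of $M$, with $\Omega^0M=M$. By Schanuel's lemma, any other projective resolution gives the same module up to projective summands. By the horseshoe lemma, an exact sequence $0\to L\to M\to N\to0$ gives, for each $m\geq0$, an exact sequence
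\begin{equation}\label{horse}
0\to\Omega^mL\to\Omega^mM\oplus Q\to\Omega^mN\to0\qquad\text{with $Q$ projective.}
\end{equation}

We recall the definitions of \cite{IT}. The abelian group $K_0(R)$ has a generator $[M]$ for each isomorphism class of $R$-modules, subject to $[M\oplus N]=[M]+[N]$ and to $[Q]=0$ for $Q$ projective. It is free on the classes of the indecomposable nonprojective modules, and $\Omega[M]=[\Omega M]$ defines an endomorphism of it. If $M_1,\dots,M_t$ are the indecomposable summands of $M$, put
$$\langle M\rangle_n^R=\text{the subgroup of $K_0(R)$ generated by }[\Omega_R^nM_1],\dots,[\Omega_R^nM_t].$$
Then $\Omega$ maps $\langle M\rangle^R_n$ onto $\langle M\rangle^R_{n+1}$. So the ranks of these free abelian groups form a non-increasing sequence, and $\phi^R(M)$ is the least $n$ at which this sequence reaches its limit. Equivalently, it is the least $n$ such that $\Omega$ is injective on $\langle M\rangle_s^R$ for all $s\geq n$. Further,
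$$\psi^R(M)=\phi^R(M)+\sup\{\pd Z\mid Z\text{ is a summand of }\Omega^{\phi^R(M)}M,\ \pd Z<\infty\},$$
where $\pd 0=0$. The suprema of these functions on $\modu R$ are denoted by $\phd R$ and $\psd R$. In \cite{GLP} the functions are called $\phi_l$ and $\psi_l$.

Following \cite{APT}, we call $\A$ a \emph{strong idempotent ideal} if the canonical map $\Ext^i_{\LA}(X,Y)\to\Ext^i_\Lambda(X,Y)$ is bijective for all $\LA$-modules $X,Y$ and all $i\geq0$.

The remaining notation is not needed for the main theorem. Write $\A=\Lambda e\Lambda$ with $e$ idempotent, and let $P=\Lambda e$, $\Gamma=\End_\Lambda(P)^{op}$ and $e_P=\Hom_\Lambda(P,-)$. Let $\add P$ be the category of summands of finite sums of copies of $P$. We denote by $\Puno$, respectively $\Pinf$, the category of $\Lambda$-modules whose minimal projective resolution has its first two terms, respectively all its terms, in $\add P$. The exact functor $e_P$ restricts to an equivalence $\Puno\to\modu\Gamma$, under which $\add P$ corresponds to the projective $\Gamma$-modules \cite[II.2.1 and II.2.5]{ARS}.

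\section{Two homomorphisms associated to an idempotent ideal}

Each of the two hypotheses of the main theorem yields a homomorphism that carries syzygies over one algebra to syzygies over the other.

\begin{lem}\label{F}
Let $\A$ be a strong idempotent ideal. The rule $F[M]=[\LA\otimes_\Lambda M]$ defines a homomorphism $F:K_0(\Lambda)\to K_0(\LA)$, and
$$F[\Omega_\Lambda^nY]=[\Omega_{\LA}^nY]\qquad\text{for all $Y\in\modu\LA$ and $n\geq0$.}$$
\end{lem}

\begin{proof}
The functor $\LA\otimes_\Lambda-$ is additive and preserves projectives, so $F$ is well defined. Since $D\LA$ is an injective $\LA$-module, for $i\geq1$ we have
\begin{equation}\label{tor}
D\Tor_i^\Lambda(\LA,Y)\simeq\Ext^i_\Lambda(Y,D\LA)\simeq\Ext^i_{\LA}(Y,D\LA)=0.
\end{equation}
Thus, if $P_\bullet$ is the minimal projective resolution of $Y$ over $\Lambda$, then $\LA\otimes_\Lambda P_\bullet$ is a projective resolution of $\LA\otimes_\Lambda Y\simeq Y$ over $\LA$. Its $n$-th syzygy is the cokernel of $\LA\otimes_\Lambda P_{n+1}\to\LA\otimes_\Lambda P_n$, which is $\LA\otimes_\Lambda\Omega^n_\Lambda Y$ by right exactness.
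\end{proof}

\begin{lem}\label{G}
Suppose that $p=\pd({}_\Lambda\LA)<\infty$. The rule $G[Y]=[\Omega_\Lambda^pY]$ defines a homomorphism $G:K_0(\LA)\to K_0(\Lambda)$, and
$$G[\Omega_{\LA}^nY]=[\Omega_\Lambda^{n+p}Y]\qquad\text{for all $Y\in\modu\LA$ and $n\geq0$.}$$
\end{lem}

\begin{proof}
If $E$ is a projective $\LA$-module, then $\Omega^p_\Lambda E$ is a projective $\Lambda$-module, so $G$ is well defined. Let $E$ be the projective cover of $Y$ over $\LA$. Applying \eqref{horse} over $\Lambda$ to $0\to\Omega_{\LA}Y\to E\to Y\to0$, we obtain an exact sequence
$$0\to\Omega_\Lambda^p(\Omega_{\LA}Y)\to\Omega^p_\Lambda E\oplus Q\to\Omega^p_\Lambda Y\to0$$
with projective middle term. Hence $G\,\Omega_{\LA}=\Omega_\Lambda\, G$, and therefore $G\,\Omega^n_{\LA}=\Omega^n_\Lambda\, G$.
\end{proof}

\section{Main results}

We can now prove \cite[Theorem 4.3]{GLP}, together with a bound in the opposite direction.

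\begin{teo}\label{main}
Let $\A$ be a strong idempotent ideal of $\Lambda$ with $p=\pd({}_\Lambda\LA)<\infty$. Then
\begin{itemize}
\item[(a)] $\phi^{\LA}(X)\leq\phi^\Lambda(X)\leq\phi^{\LA}(X)+p$ for every $X\in\modu\LA$.
\item[(b)] $\phd\LA\leq\phd\Lambda$.
\end{itemize}
\end{teo}

\begin{proof}
The module $X$ has the same indecomposable summands over $\LA$ as over $\Lambda$. Applying Lemmas \ref{F} and \ref{G} to these summands, we get surjective homomorphisms
$$\langle X\rangle_n^\Lambda\ \xrightarrow{\ F\ }\ \langle X\rangle_n^{\LA}\ \xrightarrow{\ G\ }\ \langle X\rangle_{n+p}^\Lambda .$$
So the ranks $a_n$ of $\langle X\rangle_n^\Lambda$ and $b_n$ of $\langle X\rangle_n^{\LA}$ satisfy $a_n\geq b_n\geq a_{n+p}$ for all $n$. The two non-increasing sequences therefore decrease to the same limit $c$. Now $a_n=c$ forces $b_n=c$, and $b_n=c$ forces $a_{n+p}=c$. This is (a), and (b) follows by taking suprema.
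\end{proof}

The next example shows that the upper bound in (a) is attained, and that the lower bound fails without the hypothesis $p<\infty$.

\begin{ex}\label{example}
In both cases below $\Lambda$ is a quiver algebra with radical square zero over a field $k$, and the injective $\LA$-modules are injective over $\Lambda$. Hence $\pd(\LA_\Lambda)=0$, and computing $\Ext$ by injective resolutions shows that $\A$ is a strong idempotent ideal.

(a) Take the quiver $1\to2\to\cdots\to p+1$, with $p\geq1$, and $e=1-e_1$. Then $\LA=k$ is the simple $\Lambda$-module $S_1$, of projective dimension $p$. So $\phi^{\LA}(S_1)=0$ and $\phi^\Lambda(S_1)=p$.

(b) Take the quiver $1\to2\to3$ with a loop added at $3$, and $e=e_3$. Then $\LA$ is the path algebra of $1\to2$, so $\phi^{\LA}(S_1)=1$. Over $\Lambda$ the modules $\Omega^nS_1$ are $S_1,S_2,S_3,S_3,\dots$, and none is projective. So $\phi^\Lambda(S_1)=0$.
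\end{ex}

We pass to the algebra $\Gamma$. The two results that follow recover the statements on $\phi$ and $\psi$ in \cite[Proposition 4.5 and Theorem 4.7]{GLP}.

\begin{pro}\label{equal}
If $Y\in\Pinf$, then each of $\pd$, $\phi$ and $\psi$ takes the same value on the $\Lambda$-module $Y$ and on the $\Gamma$-module $e_PY$.
\end{pro}

\begin{proof}
The category $\Pinf$ is closed under summands and syzygies. So the classes of its indecomposable nonprojective modules form a basis of a subgroup $K$ of $K_0(\Lambda)$ with $\Omega K\subseteq K$. By the equivalence $\Puno\to\modu\Gamma$, the rule $[Z]\mapsto[e_PZ]$ defines an embedding $K\to K_0(\Gamma)$ which sends basis elements to basis elements. It commutes with $\Omega$, because $e_P$ takes a resolution in $\add P$ to a projective resolution. It therefore maps $\langle Y\rangle_n^\Lambda$ isomorphically onto $\langle e_PY\rangle_n^\Gamma$ for all $n$, and this gives the statement for $\phi$.

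The statement for $\pd$ holds because $\pd Z=\inf\{m\mid\Omega^m[Z]=0\}$. Finally, the indecomposable nonprojective summands of $\Omega^nY$ are given by the basis elements occurring in $\Omega^n[Y]$. So they correspond under $e_P$ to those of $\Omega^n(e_PY)$, with the same projective dimensions. This gives the statement for $\psi$.
\end{proof}

\begin{teo}\label{gamma}
Suppose that $\Puno=\Pinf$. Then $\phd\Gamma\leq\phd\Lambda$ and $\psd\Gamma\leq\psd\Lambda$.
\end{teo}

\begin{proof}
Every $\Gamma$-module is isomorphic to $e_PY$ for some $Y\in\Puno=\Pinf$, so Proposition \ref{equal} applies.
\end{proof}

To bound $\phd\Lambda$ from above we need two more lemmas. The first is a variant of the inequality $\phi(M)\leq\phi(\Omega M)+1$ of \cite{HLM}. The second corresponds to \cite[Proposition 3.3(b) and Lemma 4.17(a)]{GLP}.

\begin{lem}\label{shift}
Let $M_1,\dots,M_t$ be the indecomposable summands of a $\Lambda$-module $M$, let $N=N_1\oplus\cdots\oplus N_t$ be a $\Lambda$-module, and let $l,m\geq0$. If $[\Omega^{l+m}M_i]=[\Omega^mN_i]$ for all $i$, then $\phi^\Lambda(M)\leq l+\max\{m,\phi^\Lambda(N)\}$.
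\end{lem}

\begin{proof}
For $n\geq m$ we have $\langle M\rangle^\Lambda_{l+n}\subseteq\langle N\rangle^\Lambda_n$, and for $n\geq\phi^\Lambda(N)$ the map $\Omega$ is injective on the second group.
\end{proof}

\begin{lem}\label{T}
Let $\A$ be a strong idempotent ideal, and let $T$ be a $\Lambda$-module with $\Tor_j^\Lambda(\LA,T)=0$ for all $j\geq1$. Then
\begin{itemize}
\item[(a)] $\Omega^nT\in\Pinf$ for $n>\pd_{\LA}(T/\A T)$.
\item[(b)] $\A T\in\Pinf$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P_\bullet$ be the minimal projective resolution of $T$. Then $P_\bullet/\A P_\bullet$ is a projective resolution of $T/\A T$ over $\LA$, and it is minimal because its differentials still take values in the radicals. If $P_n/\A P_n=0$, then the projective module $P_n$ is generated by $P$, so $P_n\in\add P$. This proves (a). It also shows that $T\in\Pinf$ whenever $T=\A T$.

The last observation applies to $\A T$ in place of $T$. Indeed, $\A(\A T)=\A T$, and $\Tor_j^\Lambda(\LA,\A T)=0$ for $j\geq1$, by \eqref{tor} and the long exact sequence of $0\to\A T\to T\to T/\A T\to0$. This proves (b).
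\end{proof}

\begin{pro}\label{bounds}
Let $\A$ be a strong idempotent ideal, $p=\pd({}_\Lambda\LA)$ and $q=\pd(\LA_\Lambda)$. Then
\begin{itemize}
\item[(a)] $\phd\Lambda\leq q+\max\{\gld\Gamma+1,\ p+\phd\LA\}$.
\item[(b)] $\phd\Lambda\leq q+\max\{p+\gld\LA,\ \phd\Gamma\}$.
\item[(c)] $\phd\Lambda\leq q+\gld\LA+1+\phd\Gamma$.
\end{itemize}
\end{pro}

\begin{proof}
In each case we may assume that the right hand side is finite. Let $M$ be a $\Lambda$-module with indecomposable summands $M_1,\dots,M_t$, and put $T_i=\Omega^qM_i$. By dimension shifting, $T_i$ satisfies the hypothesis of Lemma \ref{T}, so $\A T_i\in\Pinf$. For each $m$, \eqref{horse} gives an exact sequence of $\Lambda$-modules
$$0\to\Omega^m(\A T_i)\to\Omega^{q+m}M_i\oplus Q_i\to\Omega^m(T_i/\A T_i)\to0$$
with $Q_i$ projective. We apply Lemma \ref{shift} in three ways.

(a) For $m=\gld\Gamma+1$ the left term is zero, by Proposition \ref{equal}. Take $l=q$ and $N_i=T_i/\A T_i$. Then $\phi^\Lambda(N)\leq p+\phd\LA$ by Theorem \ref{main}.

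(b) For $m=p+\gld\LA$ the right term is projective, by Lemma \ref{G}, so the sequence splits. Take $l=q$ and $N_i=\A T_i$. Then $\phi^\Lambda(N)\leq\phd\Gamma$ by Proposition \ref{equal}.

(c) Take $m=0$, $l=q+\gld\LA+1$ and $N_i=\Omega^lM_i$. Then $N\in\Pinf$ by Lemma \ref{T}(a), so again $\phi^\Lambda(N)\leq\phd\Gamma$.
\end{proof}

\begin{rk}
The duality $D$ shows that $\A$ is a strong idempotent ideal of $\Lambda$ if and only if it is one of $\Lambda^{op}$. Applying the above results to $\Lambda^{op}$ gives the corresponding statements for $\phi_r=\phi\circ D$ and $\psi_r=\psi\circ D$, with $p$ and $q$ interchanged. In this form, part (a) of Proposition \ref{bounds} is \cite[Proposition 4.10]{GLP}, and part (b) is \cite[Proposition 4.16]{GLP} with the first entry of the maximum lowered by one.

Part (c) appears without the summand $1$ as Proposition 4.18(b) of the preprint version of \cite{GLP}. That summand cannot be omitted: in Example \ref{example}(a) with $p=1$ we have $\LA=\Gamma=k$ and $q=0$, while $\phd\Lambda=1$.
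\end{rk}

\end{document}
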